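\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\bnu}{\boldsymbol{\nu}}
\newcommand{\bk}{\boldsymbol{k}}
\newcommand{\bs}{\boldsymbol{s}}
\newcommand{\bd}{\boldsymbol{d}}
\newcommand{\one}{\mathbf{1}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Exotic symbols of limited smoothness]
{Multilinear pseudo-differential operators with exotic symbols of limited smoothness: necessary and sufficient conditions}
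\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $N$-linear pseudo-differential operators whose symbols lie in Besov type versions of the H\"ormander class $S^m_{\rho,\rho}$, $0\le\rho<1$. For all exponents $0<p_1,\dots,p_N\le\infty$, we determine exactly which orders and which smoothness indices give boundedness from products of local Hardy spaces and $bmo$ to $L^p$, $h^p$, or $bmo$. Every endpoint case is decided.
\end{abstract}

\maketitle

\section{Introduction}

Fix $N\ge2$, and write $\bxi=(\xi_1,\dots,\xi_N)\in(\R^n)^N$ and $\Sigma\bxi=\xi_1+\dots+\xi_N$. For $m\in\R$ and $0\le\rho<1$, the exotic H\"ormander class $S^m_{\rho,\rho}$ is described by the inequalities
\begin{equation}\label{horm}
|\partial_x^{\alpha_0}\partial_{\xi_1}^{\alpha_1}\cdots\partial_{\xi_N}^{\alpha_N}\sigma(x,\bxi)|
\le C_{\alpha_0,\dots,\alpha_N}(1+|\bxi|)^{m+\rho(|\alpha_0|-|\alpha_1|-\dots-|\alpha_N|)}.
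\end{equation}
A bounded measurable symbol $\sigma$ acts on $f_1,\dots,f_N\in\cS(\R^n)$ by
\[
T_\sigma(f_1,\dots,f_N)(x)=\frac1{(2\pi)^{Nn}}\int e^{ix\cdot\Sigma\bxi}\sigma(x,\bxi)\prod_{i=1}^N\widehat{f_i}(\xi_i)\,d\bxi .
\]
Let $X^q$ stand for the local Hardy space $h^q$ if $0<q\le1$, for $L^q$ if $1<q<\infty$, and for $bmo$ if $q=\infty$. Throughout, $0<p_1,\dots,p_N\le\infty$, $1/p=1/p_1+\dots+1/p_N$, and
\[
a_0=\min\Big\{\frac np,\frac n2\Big\},\qquad a_i=\max\Big\{\frac n{p_i},\frac n2\Big\},\qquad m_\rho=(1-\rho)\Big(a_0-\sum_{i=1}^Na_i\Big).
\]

For smooth symbols, Miyachi--Tomita \cite{MT1,MT2,MT3} showed that $m_\rho$ is the critical order when $N=2$, and Kato--Miyachi--Tomita \cite{KMT2} did so when $\rho=0$. For $N\ge3$ and $\rho>0$, Park--Tomita \cite{PT} treated the orders $m<m_\rho$, as well as the critical order when all $p_i=\infty$. Bilinear sparse bounds, for symbols with sufficiently many derivatives, were recently obtained by Cao--Du--Yabuta \cite{CDY}.

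We turn to the amount of smoothness that is needed. In the linear case this was investigated by, among others, Miyachi \cite{Mi}, Marschall \cite{Ma}, Sugimoto \cite{Su}, and Boulkhemair \cite{Bo}. For $N\ge2$ and $\rho=0$, Kato \cite{K2}, extending \cite{KMT1}, proved that Besov smoothness $s_0=a_0$ in $x$ and $s_i=a_i$ in $\xi_i$ suffices. For $\rho>0$, the only comparable result known to us is the main theorem of Kato \cite{K1}. It says that, if $N=2$, $m=-(1-\rho)n/2$, and
\begin{equation}\label{kato}
s_0>n/2,\qquad s_1,s_2\ge n/2,
\end{equation}
then $T_\sigma$ maps $L^2\times L^2$ to $h^1$ and $L^2\times bmo$ to $L^2$. Interpolation then covers $1\le p\le2\le p_1,p_2$. That paper also shows that no $s_i$ can be smaller than $n/2$, but it leaves $s_0=n/2$ undecided for these two estimates.

Our purpose is to replace this theorem by a necessary and sufficient condition which is valid for all $N\ge2$, all $0\le\rho<1$, all exponents, and all orders.

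We first define the symbol classes. For $2\le u\le\infty$, put
\[
\|\tau\|_{[u]}=\sup_{y,\boldsymbol{\eta}}\big\|\,\|\tau(y+x,\boldsymbol{\eta}+\bxi)\|_{L^2_{\bxi}([0,1]^{Nn})}\big\|_{L^u_x([0,1]^n)}.
\]
Let $\{\psi_k\}$ and $\{\Psi_j\}$ be Littlewood--Paley partitions of unity on $\R^n$ and $(\R^n)^N$. For $j\in\N_0$ and $\bk=(k_0,\dots,k_N)\in\N_0^{N+1}$, set
\[
\sigma_j^\rho(x,\bxi)=\sigma(2^{-j\rho}x,2^{j\rho}\bxi)\Psi_j(2^{j\rho}\bxi),\qquad
\Delta_{\bk}=\psi_{k_0}(D_x)\psi_{k_1}(D_{\xi_1})\cdots\psi_{k_N}(D_{\xi_N}).
\]
For $\bs=(s_0,\dots,s_N)\in[0,\infty)^{N+1}$ and $0<t\le1$, the class $S^m_{\rho,\rho}(\bs,u,t)$ consists of the bounded measurable $\sigma$ with
\[
\|\sigma\|=\sup_{j\in\N_0}\Big(\sum_{\bk}\big(2^{-jm+\bk\cdot\bs}\|\Delta_{\bk}\sigma_j^\rho\|_{[u]}\big)^t\Big)^{1/t}<\infty .
\]
The choice $N=2$, $u=2$, $t=1$ gives the class $BS^m_{\rho,\rho}(\bs;\R^n)$ of \cite{K1}. Given a target space $Y$, we ask whether
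\begin{equation}\label{est}
\|T_\sigma(f_1,\dots,f_N)\|_Y\le C\|\sigma\|\prod_{i=1}^N\|f_i\|_{X^{p_i}}
\qquad\big(\sigma\in S^m_{\rho,\rho}(\bs,u,t),\ f_i\in\cS\big).
\end{equation}
Define $\mu\in\R$, $b$, and $I$ by
\[
m=m_\rho-(1-\rho)\mu,\qquad b=\max\{a_0,n/u\},\qquad I=\{1\le i\le N: p_i\le2,\ s_i=n/p_i\}.
\]
Thus $\mu=0$ is the critical order. Call $i\in\{1,\dots,N\}$ \emph{extreme} if $p_i=\infty$ and $s_i=n/2$.

\begin{theorem}\label{thm1}
Let $Y=L^p$ if $p<\infty$, and $Y=bmo$ if $p=\infty$. Then \eqref{est} holds if and only if the following three conditions are satisfied.
\begin{enumerate}
\item[(A)] $s_i\ge a_i$ for $1\le i\le N$, and $\sum_{i\in I}1/p_i\le1/t$.
\item[(B)] $\mu\ge0$, $s_0\ge n/u-n/p$, and $s_0+\mu\ge b$.
\item[(C)] If $s_0+\mu=b$, and if in addition $1<p\le u$ or $s_0=n/u-n/p$, then at most $N-2$ indices are extreme, and either $p<u$ or $\rho=0$.
\end{enumerate}
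\end{theorem}

\begin{theorem}\label{thm2}
Let $0<p\le1$, $Y=h^p$, and $\delta=\frac{\rho}{1-\rho}\big(\frac np-n\big)$. Then \eqref{est} holds if and only if {\rm(A)} and the following condition are satisfied.
\begin{enumerate}
\item[(D)] $\mu\ge\max\{0,\delta-n/2\}$ and $s_0+\mu\ge n/2+\delta$, where the last inequality is strict if $p=1$ and $\rho>0$.
\end{enumerate}
\end{theorem}

In the setting of \cite{K1}, these theorems settle the endpoint $s_0=n/2$.

\begin{corollary}\label{cor1}
Let $N=2$, $u=2$, $t=1$, and $m=-(1-\rho)n/2$.
\begin{enumerate}
\item If $0<\rho<1$, each of the estimates $L^2\times L^2\to h^1$ and $L^2\times bmo\to L^2$ holds if and only if \eqref{kato} holds.
\item If $\rho=0$, the first estimate holds if and only if $s_0,s_1,s_2\ge n/2$. The second holds if and only if $s_0,s_1,s_2\ge n/2$ and $(s_0,s_2)\ne(n/2,n/2)$.
\item If $0\le\rho<1$ and $1<p<2\le p_1,p_2$, the estimate $L^{p_1}\times L^{p_2}\to L^p$ holds if and only if $s_0,s_1,s_2\ge n/2$.
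\end{enumerate}
\end{corollary}

Hence, for $\rho>0$, the value $s_0=n/2$ is admissible for $1<p<2$ although it fails for both estimates in (1). For classical derivatives, we obtain for every $\rho$ the counts found in \cite{K2} for $\rho=0$.

\begin{corollary}\label{cor2}
Suppose that \eqref{horm} holds with $m=m_\rho$ for $|\alpha_i|\le[a_i]+1$, $0\le i\le N$. Then $T_\sigma$ is bounded from $X^{p_1}\times\dots\times X^{p_N}$ to $X^p$ if $1\le p\le\infty$, and to $L^p$ if $p<1$.
\end{corollary}

Condition (C) comes from the summation over $j$, in which the dominant $\bk$ may vary with $j$. It does not conflict with \cite[Theorem 3.3]{K1} or with \cite{K2}, because the classes used there place the sum over $k_0$ outside the supremum over frequency scales.

Our single-scale estimate builds on the method of \cite{Bo,Su,MT2,K1}. To sum over the scales, we dominate each piece by a positive function and use level set arguments. These are modelled on the embeddings of Jawerth \cite{Ja} and Franke \cite{Fr}, and on the tent space estimates of Coifman--Meyer--Stein \cite{CMS}.

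Section \ref{sec2} fixes notation, and Section \ref{sec3} derives the corollaries. Section \ref{sec4} contains three lemmas, and the operator is decomposed in Section \ref{sec5}. The ``if'' parts of the theorems are proved in Sections \ref{sec6} and \ref{sec7}, and the ``only if'' parts in Section \ref{sec8}.

\section{Preliminaries}\label{sec2}

\subsection{Basic notation}
We write $[s]$ for the integer part of $s$, $s_+=\max\{s,0\}$, $B_R=\{|x|\le R\}$, and $\|\cdot\|_q=\|\cdot\|_{L^q}$. The \emph{spectrum} of a function is the support of its Fourier transform. When $j$ is given, we always put
\[
\lambda=j(1-\rho).
\]
The side length of a cube $Q$ is $\ell(Q)$. For $r\in\N_0$, let $\cD_r$ be the family of dyadic cubes of side $2^{-r}$, and set
\[
\|f\|_{v,Q}=|Q|^{-1/v}\|f\|_{L^v(Q)},\qquad E_r^vf=\sum_{Q\in\cD_r}\|f\|_{v,Q}\one_Q,\qquad E_r=E_r^2 .
\]
Let $\cM$ be the uncentered Hardy--Littlewood maximal operator over cubes, and let $\cM_vf=(\cM|f|^v)^{1/v}$. We fix $\theta\in\cS(\R^n)$ with spectrum in $B_1$ such that $\theta\ge0$, and $\theta\ge1$ on $B_{4\sqrt n}$.

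Choose $M>n+1$ with $Mp_i>2n$ for all $i$, and define
\[
w_R(x)=R^{-n}(1+|x|/R)^{-M},\qquad \cA_Rf=(w_R*|f|^2)^{1/2}.
\]
Clearly
\begin{equation}\label{A1}
\cA_Rf(x)\le(1+|x-y|/R)^{M/2}\cA_Rf(y),\qquad \cA_Rf\lesssim\cM_2f .
\end{equation}
If $2n/M<q\le2$, $k\in\N_0$, and $R\approx2^{k-r}$, then
\begin{equation}\label{A2}
\|\cA_Rf\|_q\lesssim2^{k(n/q-n/2)}\|E_rf\|_q .
\end{equation}
Indeed, $(\cA_Rf(x))^q\lesssim\sum_{Q\in\cD_r}w_R(x-c_Q)^{q/2}\|f\|_{L^2(Q)}^q$, where $c_Q$ is the center of $Q$, and it remains to integrate.

\subsection{Function spaces}
Let $\phi$ be smooth and radial, with $\one_{B_1}\le\phi\le\one_{B_2}$. We take $\psi_0=\phi$ and $\psi_l=\phi(2^{-l}\cdot)-\phi(2^{1-l}\cdot)$ for $l\ge1$, and build $\Psi_j$ in the same way. Put $S_l=\phi(2^{-l}D)$ and $\Delta_l=\psi_l(D)$, with $\Delta_l=0$ for $l<0$. We use the following standard facts; see \cite{Go,Tr,FJ}.
\begin{enumerate}
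\item[(F1)] If $q<\infty$, then $\|f\|_{X^q}\approx\|(\sum_l|\Delta_lf|^2)^{1/2}\|_q$. For $0<q\le\infty$,
\[
\big\|\|\Delta_lf\|_q\big\|_{\ell^{\max\{q,2\}}}\lesssim\|f\|_{X^q},\qquad
\Big\|\sum_lg_l\Big\|_{X^q}\lesssim\big\|\|g_l\|_q\big\|_{\ell^{\min\{q,2\}}},
\]
provided that $g_l$ has spectrum in $\{C^{-1}2^l\le1+|\xi|\le C2^l\}$.
\item[(F2)] If $q<\infty$ and $C>0$, the function $f^*(x)=\sup_{l\ge0}\sup_{|y-x|\le C2^{-l}}|S_lf(y)|$ satisfies $\|f^*\|_q\lesssim\|f\|_{X^q}$.
\item[(F3)] $\sum_{l\ge r}\int_Q|\Delta_lf|^2\lesssim|Q|\,\|f\|_{bmo}^2$ for $Q\in\cD_r$.
\item[(F4)] If $1<q\le\infty$, then $X^q$ is the dual of $X^{q'}$, and $\cS$ is dense in $X^{q'}$.
\end{enumerate}

\section{Proofs of the corollaries}\label{sec3}

We begin with a criterion for membership in our classes, which will also serve in Section \ref{sec8}. Call $\sigma$ a \emph{block of level $j$} with parameters $R_0,\dots,R_N\ge1$ if it is supported in $\{C^{-1}2^j\le1+|\bxi|\le C2^j\}$, and if $\tau(x,\bxi)=\sigma(2^{-j\rho}x,2^{j\rho}\bxi)$ satisfies
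\begin{equation}\label{block}
\|\partial_x^{\alpha_0}\partial_{\xi_1}^{\alpha_1}\cdots\partial_{\xi_N}^{\alpha_N}\tau\|_{[u]}\le C2^{jm}\prod_{i=0}^NR_i^{|\alpha_i|-s_i},\qquad|\alpha_i|\le[s_i]+1 .
\end{equation}
When $s_0=0$, we also require that $R_0=1$ or that the spectrum of $\tau$ in $x$ lies in $\{|\zeta|\ge R_0\}$.

\begin{lemma}\label{lem:block}
Let $s_1,\dots,s_N>0$. If $\sigma$ is a sum of blocks of distinct levels with a common constant $C$, then $\|\sigma\|\lesssim1$.
\end{lemma}

\begin{proof}
Only boundedly many blocks contribute to a given $\sigma_j^\rho$, and their levels are $j+O(1)$. The derivatives of $\Psi_j(2^{j\rho}\cdot)$ are bounded uniformly in $j$. Hence each contribution $\tau$ to $\sigma_j^\rho$ satisfies \eqref{block}, with a larger constant.

For $k\ge1$ and $K\in\N$, we can write $\psi_k(D)=2^{-kK}\sum_{|\alpha|=K}P_{k,\alpha}\partial^\alpha$, where the $P_{k,\alpha}$ are convolutions with kernels bounded in $L^1$. As $\|\cdot\|_{[u]}$ is a translation invariant norm,
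\[
2^{-jm+\bk\cdot\bs}\|\Delta_{\bk}\tau\|_{[u]}\lesssim\prod_{i=0}^N(2^{k_i}/R_i)^{s_i}\min\{1,R_i2^{-k_i}\}^{[s_i]+1}.
\]
The $\ell^t$ norm of the right side is $O(1)$ if all $s_i>0$. If $s_0=0$, only the terms with $2^{k_0}\gtrsim R_0$ occur, and the conclusion is the same.
\end{proof}

Corollary \ref{cor1} is the case $\mu=0$, $a_0=a_1=a_2=b=n/2$ of the theorems. For Corollary \ref{cor2}, take $u=\infty$, $t=1$, and $a_i<s_i<[a_i]+1$ for $0\le i\le N$. Each $\sigma\Psi_j$ is a block with all $R_i=1$, so $\|\sigma\|<\infty$. Since $\mu=0$, $I=\emptyset$, and $s_0>b$, Theorem \ref{thm1} applies, and so does Theorem \ref{thm2} when $p=1$.

\section{Lemmas}\label{sec4}

\subsection{Two lemmas on local averages}

\begin{lemma}\label{lem:J}
Let $0<q<v<\infty$ and $0\le G\in L^q$. Suppose that, for each $l\in\N_0$, we have $|g_l(y)|\le G(x)$ whenever $x,y$ lie in the same cube of $\cD_l$. Then there are numbers $\gamma_l$ and functions $H_{l,r}$, $0\le r\le l$, such that
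\[
E_r^vg_l\lesssim G+2^{(l-r)(n/q-n/v)}H_{l,r},\qquad\|H_{l,r}\|_q\le\gamma_l,\qquad\|\gamma_l\|_{\ell^q}\lesssim\|G\|_q .
\]
In particular, uniformly in $e\in\N_0$,
\begin{equation}\label{J}
\big\|2^{-(\lambda+e)(n/q-n/v)}\|E^v_{[j\rho]}g_{j+e}\|_q\big\|_{\ell^q_j}\lesssim\|G\|_q .
\end{equation}
\end{lemma}

\begin{proof}
For $\Lambda\in2^{\Z}$, let $\cW_\Lambda$ be the family of cubes that are maximal among the dyadic cubes of side at most $1$ contained in $\{G>\Lambda\}$. Let $\cW_{\Lambda,l}$ consist of those with side at least $2^{-l}$.

Let $y\in P\in\cD_r$ and $\Lambda<|g_l(y)|\le2\Lambda$. By hypothesis, $y$ belongs to some $W\in\cW_{\Lambda,l}$. If $W\supset P$, then $|g_l(y)|\le2\inf_PG$. Otherwise $W\subset P$. So the first inequality holds if we define $H_{l,r}$ on $P$ to be
\[
2^{-(l-r)(n/q-n/v)}\Big(|P|^{-1}\sum_\Lambda\Lambda^v\sum_{W\in\cW_{\Lambda,l},\,W\subset P}|W|\Big)^{1/v}.
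\]
Since $q/v<1$,
\[
\|H_{l,r}\|_q^q\le\sum_\Lambda\Lambda^q\sum_{W\in\cW_{\Lambda,l}}|W|\,(2^l\ell(W))^{-n(1-q/v)}=:\gamma_l^q .
\]
Summing first in $l$, we get $\sum_l\gamma_l^q\lesssim\sum_\Lambda\Lambda^q|\{G>\Lambda\}|\approx\|G\|_q^q$. For \eqref{J}, take $l=j+e$ and $r=[j\rho]$, and note that $2^{-\lambda}$ decays geometrically in $j$.
\end{proof}

\begin{lemma}\label{lem:H}
Let $0<p\le1$ and $r\in\N_0$. If $U,V$ are bounded and $\Delta_lU=\Delta_lV$ for $l\le r$, then
\[
\|U\|_{h^p}\lesssim\|E_rU\|_p+\Gamma_r\|E_rV\|_p,
\]
where $\Gamma_r=2^{r(n/p-n)}$ if $p<1$, and $\Gamma_r=1+r$ if $p=1$.
\end{lemma}

\begin{proof}
Let $Q\in\cD_r$ and $K>n/p$. The function $(\sum_{l>r}|\Delta_l(U\one_Q)|^2)^{1/2}$ has $L^2$ norm $\lesssim\|U\|_{L^2(Q)}$, and outside $3Q$ it is $\lesssim(2^r|x-c_Q|)^{-K}\|U\|_{2,Q}$. Its $L^p$ quasi-norm is therefore $\lesssim|Q|^{1/p}\|U\|_{2,Q}$. For $l\le r$, we have
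\[
|\Delta_l(V\one_Q)(x)|\lesssim2^{ln}(1+2^l|x-c_Q|)^{-K}|Q|\,\|V\|_{2,Q},
\]
and so $\|\Delta_l(V\one_Q)\|_p\lesssim2^{(r-l)(n/p-n)}|Q|^{1/p}\|V\|_{2,Q}$. Add the $p$-th powers of these bounds over $l\le r$ and over $Q$, and use (F1).
\end{proof}

\subsection{The estimate at a single scale}

\begin{lemma}\label{lem:L}
Let $R_0,\dots,R_N,L_1,\dots,L_N\ge1$ and $L=\max L_i$. Let $\tau\in L^\infty$ have spectrum in $B_{R_0}\times\dots\times B_{R_N}$, and let $g_i\in\cS$ have spectrum in $B_{L_i}$. For $x\in\R^n$, put $U=T_\tau(g_1,\dots,g_N)$, $\theta_x=\theta(\cdot-x)$, $\beta=\min\{1,R_0/L\}$, and
\[
\Pi=\|\tau\|_{[u]}\prod_{i=1}^N(R_iL_i)^{n/2}\cA_{R_i}g_i(x),\qquad\cN Z(y)=R_0^{n/2}\|\theta(R_0(\cdot-y))Z\|_2 .
\]
Then $U$ has spectrum in $B_{C(R_0+L)}$, and the following hold.
\begin{enumerate}
\item $\|\cN(\theta_xU)\|_u\lesssim\beta^{n/2}\Pi$.
\item $\|\theta_xU\|_v\lesssim\beta^{n/u}(R_0+L)^{n/u-n/v}\Pi$ for $u\le v\le\infty$.
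\item Assume that $L\le2$ or that some $\widehat{g_i}$ vanishes on $\{|\xi|<L/4\}$. For each $L_0\ge1$ there is a bounded $V$, independent of $x$, such that $\widehat V=\widehat U$ near $B_{L_0}$ and
\[
\|\theta_xV\|_2\lesssim\beta^{n/2}\min\{1,(R_0+L_0)/L\}^{n/2}\Pi .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By Sugimoto's lemma (\cite[Lemma 2.2.1]{Su}, \cite[Lemma 5.1]{K1}), there are $\kappa,\chi\in\cS$ such that $\kappa$ is supported in $[-1,1]^n$, $\chi$ has spectrum in $B_1$, and $\sum_{\nu\in\Z^n}(\kappa\chi)(\cdot-\nu)=1$. Put $\square_\nu=\kappa(D-\nu)$ and $\tau_{\bnu}=\tau\prod_i\chi(\xi_i-\nu_i)$. Then
\[
U=\sum_{\bnu}U_{\bnu},\qquad U_{\bnu}=T_{\tau_{\bnu}}(\square_{\nu_1}g_1,\dots,\square_{\nu_N}g_N).
\]
Only terms with $|\nu_i|\lesssim L_i$ occur, and $U_{\bnu}$ has spectrum in $\Sigma\bnu+B_{CR_0}$. This gives the assertion about the spectrum of $U$.

The inverse Fourier transform of $\tau_{\bnu}(y,\cdot)$ is supported in $\prod_iB_{R_i+1}$. The Cauchy--Schwarz inequality, Plancherel's theorem, and \eqref{A1} give
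\[
|U_{\bnu}(y)|\lesssim\|\tau_{\bnu}(y,\cdot)\|_2\,(1+|x-y|)^{NM/2}\prod_{i=1}^Nb_i(\nu_i),\qquad b_i(\nu)=R_i^{n/2}\cA_{R_i}(\square_\nu g_i)(x).
\]
As $\theta$ and $\chi$ decay rapidly, $\|\theta_xU_{\bnu}\|_u\lesssim\|\tau\|_{[u]}\prod_ib_i(\nu_i)$. Consequently the functions $Z_\zeta=\theta_x\sum_{\Sigma\bnu=\zeta}U_{\bnu}$, $\zeta\in\Z^n$, satisfy
\[
\|Z_\zeta\|_u\lesssim\|\tau\|_{[u]}\,B(\zeta),\qquad B=b_1*\dots*b_N .
\]
Periodization and Parseval's identity give $\sum_\nu|\square_\nu g|^2\lesssim|\check\kappa|*|g|^2$; see \cite[Lemma 3.2]{MT2} or the proof of \cite[Lemma 4.2]{K1}. Since $|\check\kappa|*w_R\lesssim w_R$ for $R\ge1$, we obtain
\[
\|b_i\|_{\ell^2}\lesssim R_i^{n/2}\cA_{R_i}g_i(x),\qquad\|b_i\|_{\ell^1}\lesssim L_i^{n/2}\|b_i\|_{\ell^2}.
\]
Arrange that $L_1\ge L_2\ge\dots\ge L_N$. By Young's inequality,
\begin{equation}\label{young}
\|\tau\|_{[u]}\|B\|_{\ell^1}\lesssim\Pi,\quad
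\|\tau\|_{[u]}\|B\|_{\ell^2}\lesssim L^{-n/2}\Pi,\quad
\|\tau\|_{[u]}\|B\|_{\ell^\infty}\lesssim(LL_2)^{-n/2}\Pi .
\end{equation}

(1) Since $u\ge2$, we have $\|\cN Z\|_u\lesssim\|Z\|_u$. So the first bound in \eqref{young} gives $\|\cN(\theta_xU)\|_u\lesssim\Pi$. Next, the spectra of the functions $\theta(R_0(\cdot-y))Z_\zeta$ overlap $O(R_0^n)$ times. Thus $(\cN\sum_\zeta Z_\zeta)^2\lesssim R_0^n\sum_\zeta(\cN Z_\zeta)^2$, and Minkowski's inequality in $L^{u/2}$ yields
\begin{equation}\label{orth}
\Big\|\cN\sum_\zeta Z_\zeta\Big\|_u\lesssim R_0^{n/2}\|\tau\|_{[u]}\Big(\sum_\zeta B(\zeta)^2\Big)^{1/2},
\end{equation}
where $\zeta$ may run over any subset of $\Z^n$. The second bound in \eqref{young} now completes (1).

(2) Let $Z=\theta_xU$. Both $Z$ and $\theta(R_0(\cdot-y))Z$ have spectrum in $B_{C(R_0+L)}$. By Bernstein's inequality,
\[
\|Z\|_u\approx R_0^{n/u}\big\|\,\|\theta(R_0(\cdot-y))Z\|_u\big\|_{L^u_y}\lesssim(1+L/R_0)^{n/2-n/u}\|\cN Z\|_u\lesssim\beta^{n/u}\Pi .
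\]
A second application of Bernstein's inequality gives (2).

(3) As $\|\tau\|_{[2]}\le\|\tau\|_{[u]}$, we may assume $u=2$. Let $K=C(R_0+L_0)$ with $C$ large, and let $c>0$ be small. If $K\ge cL$, take $V=U$ and use (2). Otherwise $L$ is large, and we take $V=\sum_{|\Sigma\bnu|\le K}U_{\bnu}$. For a nonzero term of this sum, one $|\nu_i|$ is at least $L/8$. Since $|\Sigma\bnu|\le cL$, a second one is $\gtrsim L$. Thus $V=0$ or $L_2\approx L$. As $\|\cN Z\|_2\approx\|Z\|_2$, \eqref{orth} and the third bound in \eqref{young} give $\|\theta_xV\|_2\lesssim(R_0K/L^2)^{n/2}\Pi$.
\end{proof}

\section{Decomposition of symbols}\label{sec5}

In Sections \ref{sec5}--\ref{sec7} we assume (A), and we normalize $\|\sigma\|=\|f_i\|_{X^{p_i}}=1$. Put
\[
c_{j,\bk}=2^{-jm+\bk\cdot\bs}\|\Delta_{\bk}\sigma_j^\rho\|_{[u]},\qquad
\sigma_{j,\bk}(x,\bxi)=(\Delta_{\bk}\sigma_j^\rho)(2^{j\rho}x,2^{-j\rho}\bxi).
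\]
Then $\sum_{\bk}c_{j,\bk}\le\sum_{\bk}c_{j,\bk}^t\le1$ for each $j$.

\subsection{Reduction}
By the support of $\Psi_j$,
\[
T_\sigma(f_1,\dots,f_N)=\sum_{\bd}\sum_{j\ge0}T_{\sigma\Psi_j}(\Delta_{j-d_1}f_1,\dots,\Delta_{j-d_N}f_N),
\]
where $\bd\in\Z^N$ runs over the set where $-1\le\min_id_i\le C$. The series converges absolutely and uniformly. Fix $\bd$, let $|\bd|=\sum_i|d_i|$, and put
\[
g_{i,j}=\Delta_{j-d_i}f_i,\qquad U_{j,\bk}=2^{(1-\rho)n|\bd|/2}\,T_{\sigma_{j,\bk}}(g_{1,j},\dots,g_{N,j}),\qquad U_j=\sum_{\bk}U_{j,\bk}.
\]
The series $\sum_{\bk}\sigma_{j,\bk}$ converges to $\sigma\Psi_j$ in the norm $\|\cdot\|_{[2]}$, and the $\widehat{g_{i,j}}$ have compact support. Hence $\sum_{\bk}U_{j,\bk}$ converges in the uniformly local $L^2$ norm. The quasi-norms of $L^p$, $h^p$, and $bmo$ are lower semicontinuous under such convergence. After summation in $\bd$, \eqref{est} will therefore follow from
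\begin{equation}\label{goal}
\Big\|\sum_jU_j\Big\|_Y\lesssim1+|\bd|,
\end{equation}
where the sums defining the left side are restricted to an arbitrary finite set of pairs $(j,\bk)$. All implicit constants will be independent of this set and of $\bd$.

\subsection{Local estimates}
Define
\[
F_{i,j,k}=2^{-k(s_i-n/2)}2^{-\lambda(a_i-n/2)}\cA_{2^{k-j\rho}}g_{i,j},\qquad
A_{j,\bk}=c_{j,\bk}\prod_{i=1}^NF_{i,j,k_i},\qquad A_j=\sum_{\bk}A_{j,\bk},
\]
and abbreviate
\[
\Theta=2^{\lambda(a_0-\mu)-k_0s_0},\qquad\beta=\min\{1,2^{k_0-\lambda}\}.
\]
We may assume $d_i\le j$ for all $i$, since otherwise $U_{j,\bk}=0$. Apply Lemma \ref{lem:L} to $\tau=\Delta_{\bk}\sigma_j^\rho$ and $g_i=g_{i,j}(2^{-j\rho}\cdot)$, with $R_i=2^{k_i+1}$ and $L_i=\max\{1,2^{\lambda+1-d_i}\}$. We have $L\approx2^\lambda$ and $L_i\lesssim2^{\lambda-(1-\rho)d_i}$, and the hypothesis of part (3) holds. At the point $2^{j\rho}x$, we find $\Pi\lesssim2^{-(1-\rho)n|\bd|/2}\Theta A_{j,\bk}(x)$.

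Scaling back, we see that $U_{j,\bk}$ has spectrum in a ball of radius $C2^{\max\{j,\,k_0+j\rho\}}$ about the origin. Moreover, for $x\in Q\in\cD_{[j\rho]}$, $2\le u_0\le u$, $u_0\le v\le\infty$, and $l\in\N_0$,
\begin{align}
\|E_{[j\rho]+k_0}U_{j,\bk}\|_{u,Q}&\lesssim\Theta\beta^{n/2}A_{j,\bk}(x),\label{I}\\
\|U_{j,\bk}\|_{v,Q}&\lesssim\Theta\beta^{n/u_0}2^{\max\{k_0,\lambda\}(n/u_0-n/v)}A_{j,\bk}(x),\label{II}\\
\|V^l_{j,\bk}\|_{2,Q}&\lesssim\Theta\beta^{n/2}\min\{1,2^{k_0-\lambda}+2^{l-j}\}^{n/2}A_{j,\bk}(x).\label{III}
\end{align}
Here $V^l_{j,\bk}$ is a bounded function whose Fourier transform agrees with that of $U_{j,\bk}$ near $B_{2^{l+1}}$. For \eqref{I}, we used that $\|U\|_{2,P}\lesssim\cN(\theta_xU)(y)$ if $y\in P\subset x+B_{4\sqrt n}$ and $2/R_0\le\ell(P)\le4/R_0$. For \eqref{II}, we used $\|\tau\|_{[u_0]}\le\|\tau\|_{[u]}$.

\subsection{Estimates for the majorants}

\begin{lemma}\label{lem:A}
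{\rm(1)} There are numbers $\alpha_j$ with $\|\alpha_j\|_{\ell^p}\lesssim1$ such that $\|A_j\|_p\lesssim\alpha_j$ and $\|A_{j,\bk}\|_p\lesssim c_{j,\bk}\alpha_j$.

{\rm(2)} Suppose that at most $N-2$ indices are extreme. If $1<p<\infty$, or if $p=\infty$ and $\rho=0$, then $\|\sum_jA_j\|_p\lesssim1+|\bd|$.
\end{lemma}

\begin{proof}
(1) If $p_i\le2$, put $\alpha_{i,j}=2^{-\lambda(n/p_i-n/2)}\|E_{[j\rho]}g_{i,j}\|_{p_i}$. By \eqref{A2},
\begin{equation}\label{Fk}
\|F_{i,j,k}\|_{p_i}\lesssim2^{-k(s_i-n/p_i)}\alpha_{i,j}.
\end{equation}
If $p_i>2$, put $\alpha_{i,j}=\|g_{i,j}\|_{p_i}$, and note that $F_{i,j,k}\lesssim\cM_2g_{i,j}$. In all cases $\|\alpha_{i,j}\|_{\ell^{p_i}_j}\lesssim1$. This follows from (F1) if $p_i\ge2$, and from \eqref{J} with $G=2f_i^*$ if $p_i<2$. Let $\alpha_j=\prod_i\alpha_{i,j}$. H\"older's inequality gives the bounds for $\alpha_j$ and for $A_{j,\bk}$.

Next, set $F_{i,j}=(\sum_{\bk}c_{j,\bk}^tF_{i,j,k_i}^{p_i})^{1/p_i}$ for $i\in I$, and $F_{i,j}=\sup_kF_{i,j,k}$ for $i\notin I$. Then $\|F_{i,j}\|_{p_i}\lesssim\alpha_{i,j}$ for all $i$, because \eqref{Fk} is summable in $k$ when $p_i\le2$ and $i\notin I$. Since $\sum_{\bk}c_{j,\bk}^t\le1$ and $\sum_{i\in I}t/p_i\le1$, H\"older's inequality gives
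\[
A_j\le\Big(\sum_{\bk}c_{j,\bk}^t\prod_iF_{i,j,k_i}^t\Big)^{1/t}\le\prod_iF_{i,j}.
\]
Hence $\|A_j\|_p\lesssim\alpha_j$.

(2) Order the indices so that $p_1\le\dots\le p_N$ and the indices $1,2$ are not extreme. Since $p>1$, we have $p_1>1$, and $p_i>2$ for $i\ge2$. Put
\[
F_i^*=\sup_{j,k}F_{i,j,k},\qquad H_i^{(q)}=\Big(\sum_{j,\bk}c_{j,\bk}F_{i,j,k_i}^q\Big)^{1/q}.
\]
For $i\ge2$ we have $\|F_i^*\|_{p_i}\lesssim1$. Indeed, $F_i^*\lesssim\cM_2(\cM f_i)$ if $p_i<\infty$, and (F1) applies if $p_i=\infty$. We also have
\begin{equation}\label{H}
\|H_i^{(\min\{p_i,2\})}\|_{p_i}\lesssim1\qquad(p_i<\infty).
\end{equation}
For $p_i\le2$, this follows from \eqref{Fk}. For $2<p_i<\infty$ and $h\ge0$, we have $\int(H_i^{(2)})^2h\lesssim\int\sum_j|g_{i,j}|^2\cM h$, and \eqref{H} follows from (F1) by duality in $L^{p_i/2}$.

Let $q=\min\{p_1,2\}$. H\"older's inequality gives
\begin{equation}\label{holder}
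\sum_jA_j\le H_1^{(q)}\,(H_2^{(2)})^{2/q'}(F_2^*)^{1-2/q'}\prod_{i\ge3}F_i^* .
\end{equation}
This proves (2) when $p_2<\infty$.

For the remaining cases we need a Carleson estimate. Suppose that $p_i=\infty$ and $s_i>n/2$, and let $B_{i,j}=\sum_kF_{i,j,k}^2$. We claim that
\begin{equation}\label{carl}
\sum_{j:\,[j\rho]\ge r}\int_PB_{i,j}\lesssim(1+|\bd|)\,|P|\qquad(P\in\cD_r).
\end{equation}
Take $0<\epsilon<\min\{1,2s_i-n\}$. Then $\sum_k2^{-k(2s_i-n)}w_{2^kR}(x)\lesssim R^{-n}(1+|x|/R)^{-n-\epsilon}$. With $R=2^{-j\rho}\le\ell(P)$, this yields
\[
\int_PB_{i,j}\lesssim\int(1+2^r|y-c_P|)^{-n-\epsilon}|g_{i,j}(y)|^2\,dy .
\]
For every $P'\in\cD_r$, (F3) and the bound $\|\Delta_lf_i\|_\infty\lesssim1$ give $\sum_{j\ge r}\int_{P'}|g_{i,j}|^2\lesssim(1+|\bd|)|P'|$. Summing over $P'$ proves \eqref{carl}.

If $p=\infty$ and $\rho=0$, then \eqref{carl} with $r=0$ and \eqref{A1} show that $(H_i^{(2)})^2\le\sum_jB_{i,j}\lesssim1+|\bd|$ for $i=1,2$. So \eqref{holder} proves (2) in this case.

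Finally, let $p_1=p<\infty$ and $p_2=\dots=p_N=\infty$. Take $h\ge0$ with $\|h\|_{p'}=1$. By \eqref{A1}, $A_j$ is comparable to a constant on each cube of $\cD_{[j\rho]}$. Since $q'\ge2$ and $F_i^*\lesssim1$ for $i\ge2$,
\[
\int h\sum_jA_j\approx\int\sum_jA_jE^1_{[j\rho]}h\lesssim\int H_1^{(q)}Z,\qquad Z=\Big(\sum_jB_{2,j}(E^1_{[j\rho]}h)^{q'}\Big)^{1/q'}.
\]
For $\Lambda\in2^{\Z}$, let $\Omega_\Lambda=\{\cM h>\Lambda\}$, and let $C_\Lambda$ be the sum of $B_{2,j}\one_Q$ over all $j$ and all $Q\in\cD_{[j\rho]}$ with $Q\subset\Omega_\Lambda$. Then $Z^{q'}\lesssim\sum_\Lambda\Lambda^{q'}C_\Lambda$, and $C_\Lambda$ vanishes off $\Omega_\Lambda$. Applying \eqref{carl} to the maximal dyadic cubes of side at most $1$ in $\Omega_\Lambda$, we get $\int C_\Lambda\lesssim(1+|\bd|)|\Omega_\Lambda|$. Since $p'\le q'$,
\[
\int Z^{p'}\lesssim\sum_\Lambda\Lambda^{p'}\int C_\Lambda^{p'/q'}\lesssim(1+|\bd|)^{p'/q'}\sum_\Lambda\Lambda^{p'}|\Omega_\Lambda|\lesssim(1+|\bd|)^{p'/q'} .
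\]
Together with \eqref{H}, this completes the proof.
\end{proof}

\section{Proof of the ``if'' part of Theorem \ref{thm1}}\label{sec6}

Assume (A), (B), and (C). Put $v=\max\{p,2\}$, so that $a_0=n/v$. For $2\le u_0\le\min\{u,v\}$, checking the ranges $k_0\le\lambda$ and $k_0>\lambda$ separately gives
\begin{equation}\label{weight}
\Theta\beta^{n/u_0}2^{\max\{k_0,\lambda\}(n/u_0-n/v)}\le2^{-\lambda\min\{\mu,\,s_0+\mu-n/u_0\}}\,2^{-(k_0-\lambda)_+(s_0+n/v-n/u_0)} .
\end{equation}
Take $u_0=\min\{u,v\}$. Then $n/u_0=b$, and $s_0+n/v-n/u_0\ge0$ by (B). Thus \eqref{II} gives
\begin{equation}\label{basic}
E^v_{[j\rho]}U_j\lesssim2^{-\eta\lambda}A_j,\qquad\eta=\min\{\mu,s_0+\mu-b\}\ge0 .
\end{equation}
In particular, $\|U_j\|_p\lesssim2^{-\eta\lambda}\alpha_j$. If $p\le1$ or $\eta>0$, we obtain \eqref{goal} by summation.

Now let $p>1$ and $\eta=0$. Then either $s_0+\mu=b$, or else $\mu=0$ and $s_0>b$. The following four cases cover all possibilities. We fix an integer $C_0$ so large that $S_{l+C_0}U_{j,\bk}=U_{j,\bk}$ whenever $l\ge\max\{j,k_0+j\rho\}-2$. For a test function $h$, we write $h_l=S_{l+C_0}h$.

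\subsection{The case $p\le2$, $\mu=0$, $s_0>b$}
Here $b=n/2$. Put $\epsilon=\min\{n/2,s_0-n/2\}$, so that $\Theta\beta^{n/2}\le2^{-\epsilon k_0}$. If $l\le j$, then $2^{k_0-\lambda}+2^{l-j}\lesssim2^{k_0-(1-\rho)(j-l)}$, and \eqref{III} gives
\[
E_{[j\rho]}V^l_{j,\bk}\lesssim2^{-\epsilon(1-\rho)(j-l)}A_{j,\bk}.
\]
If $l>j$, then $\Delta_lU_{j,\bk}=0$ unless $k_0\ge l-j-C$. For those $k_0$, \eqref{II} gives $E_{[j\rho]}U_{j,\bk}\lesssim2^{-\epsilon(l-j)}A_{j,\bk}$. Summing in $\bk$, we find in both cases a function $V$ with $\Delta_lU_j=\Delta_lV$ and $E_{[j\rho]}V\lesssim2^{-\epsilon(1-\rho)|j-l|}A_j$. Therefore
\[
\|\Delta_lU_j\|_p\lesssim\|V\|_p\le\|E_{[j\rho]}V\|_p\lesssim2^{-\epsilon(1-\rho)|j-l|}\alpha_j .
\]
By (F1) and Young's inequality, $\|\sum_jU_j\|_p\lesssim\|\alpha_j\|_{\ell^p}\lesssim1$.

\subsection{The case $p>2$, $\mu=0$, $s_0>b$, or $p>u$, $s_0>n/u-n/p$}
We can choose $u_0\in[2,u]$ with
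\[
u_0<p,\qquad s_0+\mu\ge n/u_0,\qquad\epsilon:=s_0+n/p-n/u_0>0 .
\]
Indeed, take $u_0=u$ if $u<p$, and take $u_0$ close to $p$ otherwise. For $e\in\N_0$, let $U_j^e$ be the sum of the $U_{j,\bk}$ with $(k_0-[\lambda])_+=e$. Use \eqref{II} with both exponents equal to $u_0$, together with \eqref{weight}. This gives
\[
E^{u_0}_{[j\rho]}U_j^e\lesssim2^{-\epsilon e}\,2^{-(\lambda+e)(n/u_0-n/p)}A_j .
\]
Let $h\in\cS$ with $\|h\|_{X^{p'}}=1$. Then $\int U_j^eh=\int U_j^eh_{j+e}$, and hence
\[
\Big|\int U_j^eh\Big|\lesssim2^{-\epsilon e}\alpha_j\cdot2^{-(\lambda+e)(n/p'-n/u_0')}\big\|E^{u_0'}_{[j\rho]}h_{j+e}\big\|_{p'} .
\]
Apply \eqref{J} with exponents $p'<u_0'$ and with $G=h^*$, where the aperture in (F2) is $2^{C_0}\sqrt n$. H\"older's inequality shows that the sum over $j$ is $\lesssim2^{-\epsilon e}$. Summation in $e$ and (F4) give \eqref{goal}, including the case $p=\infty$.

\subsection{The case $s_0+\mu=b$, with $p=u$ or $s_0=n/u-n/p$}
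Here $p\ge u$. So (C) says that $\rho=0$ and that at most $N-2$ indices are extreme. By \eqref{basic}, $E_0^p(\sum_jU_j)\lesssim\sum_jA_j$. Lemma \ref{lem:A}(2) gives \eqref{goal}.

\subsection{The case $s_0+\mu=b$, $1<p<u$}
Here $b=a_0$, and Lemma \ref{lem:A}(2) applies by (C). Write $r=[j\rho]+k_0$. Since $\Theta=2^{(\lambda-k_0)s_0}$ and $0\le s_0\le a_0$, we have $\Theta\beta^{n/2}\lesssim2^{-(j-r)_+(n/2-a_0)}$. Apply the Cauchy--Schwarz inequality on the cubes of $\cD_r$, and then H\"older's inequality on those of $\cD_{[j\rho]}$. By \eqref{I}, we obtain
\begin{equation}\label{dual}
\Big|\int U_{j,\bk}\,g\Big|\lesssim2^{-(j-r)_+(n/2-a_0)}\int A_{j,\bk}\,\cM_{u'}(E_rg)\qquad(g\in\cS).
\end{equation}
The operator $\cM_{u'}$ is bounded on $L^{p'}$, since $p'>u'$.

Let $h\in\cS$ with $\|h\|_{p'}=1$, and let $G=h^*$ be as above. Put $\widetilde G=\cM_2G$ if $p<2$, and $\widetilde G=G$ otherwise, so that $\|\widetilde G\|_{p'}\lesssim1$. We claim that there is a sequence with $\|\gamma_j\|_{\ell^{p'}}\lesssim1$ such that
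\begin{equation}\label{claim}
\Big|\int U_{j,\bk}\,h\Big|\lesssim\int A_{j,\bk}\,\cM_{u'}\widetilde G+c_{j,\bk}\alpha_j\gamma_j .
\end{equation}
Summing \eqref{claim} in $j$ and $\bk$ and using Lemma \ref{lem:A}, we then get \eqref{goal}.

On the left of \eqref{claim}, we may replace $h$ by $h_{\max\{r,j\}}$. If $r\ge j$, use \eqref{dual} and $E_rh_r\le G$. For $r<j$, we distinguish three cases.
\begin{itemize}
\item If $p<2$, use \eqref{dual} and $E_rh_j\le\cM_2G$.
\item If $p>2$, then $n/2-a_0=n/p'-n/2$. Lemma \ref{lem:J} with exponents $p'<2$ gives $2^{-(j-r)(n/2-a_0)}E_rh_j\lesssim G+H_{j,r}$. By Lemma \ref{lem:A}(1), the term $H_{j,r}$ contributes $\lesssim c_{j,\bk}\alpha_j\gamma_j$ to \eqref{dual}.
\item If $p=2$, write $h_j=h_r+\sum_{r+C_0<l\le j+C_0}\Delta_lh$, and treat $h_r$ as before. For the other terms, $2^{k_0-\lambda}\lesssim2^{l-j}$, so \eqref{III} gives
\[
\Big|\int U_{j,\bk}\Delta_lh\Big|=\Big|\int V^l_{j,\bk}\Delta_lh\Big|\lesssim2^{(l-j)n/2}c_{j,\bk}\alpha_j\|\Delta_lh\|_2 .
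\]
We may thus take $\gamma_j=\sum_{l\le j+C_0}2^{(l-j)n/2}\|\Delta_lh\|_2$.
\end{itemize}
This proves \eqref{claim}, and with it the ``if'' part of Theorem \ref{thm1}.

\section{Proof of the ``if'' part of Theorem \ref{thm2}}\label{sec7}

Assume (A) and (D). Then (B) holds with $a_0=b=n/2$, and \eqref{basic} gives $E_{[j\rho]}U_j\lesssim A_j$. Let $V_j=\sum_{\bk}V_{j,\bk}^{[j\rho]}$. By \eqref{III}, $E_{[j\rho]}V_j\lesssim(\sup_{k_0}\Theta\beta^n)A_j$. As a function of real $k_0\ge0$, the logarithm of $\Theta\beta^n$ is affine on $[0,\lambda]$ and nonincreasing afterwards. Evaluating at $k_0=0$ and $k_0=\lambda$, we obtain
\[
E_{[j\rho]}V_j\lesssim2^{-\lambda\min\{\mu+n/2,\ s_0+\mu-n/2\}}A_j .
\]
By (D), the minimum is at least $\delta$, and it is positive if $p=1$ and $\rho>0$. On the other hand, $\Gamma_{[j\rho]}\le2^{\lambda\delta}$ if $p<1$, and $\Gamma_{[j\rho]}\le1+j\rho$ if $p=1$. Lemma \ref{lem:H} therefore gives $\|U_j\|_{h^p}\lesssim\alpha_j$. Since $\sum_j\alpha_j^p\lesssim1$, \eqref{goal} follows.

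\section{Sharpness}\label{sec8}

We now assume \eqref{est}, first with $Y$ as in Theorem \ref{thm1}. Our examples refine the familiar use of symbols containing the factor $e^{-ix\cdot\Sigma\bxi}$; compare \cite{Mi,KMT1,K1}.

Let $0\le\omega\in C_c^\infty$ be nonzero and supported in $\{1/2<|\xi|<N\}$. Except in the very last example, we also require $\xi\cdot e_1\ge1$ on its support, where $e_1=(1,0,\dots,0)$. Put $W=\mathcal F^{-1}[\omega^2]$, so that $W(0)>0$. For $R\ge1$, define $\Phi_R$ by
\[
\widehat{\Phi_R}(\xi)=R^{n/2}\omega(\xi)e^{-iR|\xi|^2/2}.
\]
The dispersive estimate $\|e^{\pm iR|D|^2/2}g\|_\infty\lesssim R^{-n/2}\|g\|_1$ and integration by parts give, for every $K$,
\begin{equation}\label{chirp}
\|\Phi_R\|_\infty\lesssim1,\qquad|\Phi_R(x)|\lesssim(R+|x|)^{-K}\quad\text{if }|x|\notin[R/4,2NR].
\end{equation}
In particular, $\|\Phi_R\|_{X^q}\lesssim R^{n/q}$ for all $q$.

\subsection{Sharpness of $s_1,\dots,s_N$}
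We prove (A). The class shrinks when an $s_i$ increases, so we may assume $s_1,\dots,s_N>0$. For $I'\subset\{1,\dots,N\}$ and $1\le R'\le R$, the symbol
\[
\sigma_R=\theta(x/R)\prod_{i\in I'}R^{-s_i}e^{-ix\cdot\xi_i}e^{iR'|\xi_i|^2/2}\omega(\xi_i)\prod_{i\notin I'}\phi(\xi_i)
\]
is a block of level $0$, with $R_i=R$ for $i\in I'$ and all other parameters equal to $1$. Take $f_i=\Phi_{R'}$ for $i\in I'$, and let the other $f_i$ have spectrum in $B_1$. Then
\[
T_{\sigma_R}(f_1,\dots,f_N)(x)=\theta(x/R)\prod_{i\in I'}\big(W(0)(R')^{n/2}R^{-s_i}\big)\prod_{i\notin I'}f_i(x).
\]

First let $I'$ consist of one index $i$, and let the other functions be $\theta(\cdot/R)$. Then \eqref{est} gives $(R')^{n/2-n/p_i}R^{n/p_i-s_i}\lesssim1$. The choices $R'=1$ and $R'=R$ show that $s_i\ge a_i$.

Next let $I'=I\ne\emptyset$, $R'=1$, and $\sigma=\sum_{k=1}^K\sigma_{2^k}$, so that $\|\sigma\|\lesssim K^{1/t}$. For $i\notin I$, take $f_i=\sum_{k=1}^K2^{-kn/p_i}\theta(2^{-k}\cdot)$ if $p_i<\infty$, and $f_i=\theta(2^{-K}\cdot)$ if $p_i=\infty$. Then $\|f_i\|_{X^{p_i}}\lesssim K^{1/p_i}$, while $T_\sigma(f_1,\dots,f_N)(x)\gtrsim|x|^{-n/p}$ for $1\le|x|\le2^K$. Thus
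\[
K^{1/p}\lesssim K^{1/t}\prod_{i\notin I}K^{1/p_i},
\]
which means that $\sum_{i\in I}1/p_i\le1/t$.

\subsection{Sharpness of the order $m$}
We introduce the test functions for the rest of the section. Put
\[
\varrho_{i,j}=\begin{cases}2^{-j}&\text{if }p_i\le2,\\2^{j}&\text{if $i$ is extreme},\\2^{-j\rho}&\text{otherwise},\end{cases}
\qquad R_i=\max\{1,2^{j\rho}\varrho_{i,j}\},
\]
and
\[
f_{i,j}(x)=\varrho_{i,j}^{-n/p_i}\Phi_{2^j\varrho_{i,j}}(2^jx),\qquad
\varphi_{i,j}(\xi)=R_i^{-s_i}\omega(2^{-j}\xi)e^{i2^{-j}\varrho_{i,j}|\xi|^2/2}.
\]
Then $\|f_{i,j}\|_{X^{p_i}}\lesssim1$ and $|\partial^\alpha[\varphi_{i,j}(2^{j\rho}\cdot)]|\lesssim R_i^{|\alpha|-s_i}$. In each of the three cases,
\begin{equation}\label{match}
\varphi_{i,j}(\xi)\widehat{f_{i,j}}(\xi)=2^{j\rho n/p_i+\lambda a_i}\,2^{-jn}\omega(2^{-j}\xi)^2 .
\end{equation}
All blocks below have these parameters $R_1,\dots,R_N$.

Let $\epsilon=0$ if $p\ge2$, and $\epsilon=1$ if $p<2$. The symbol
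\[
\sigma=2^{jm}\exp\big(i\epsilon2^{-j-j\rho}|\Sigma\bxi|^2/2\big)\prod_i\varphi_{i,j}(\xi_i)
\]
is a block of level $j$ with $R_0=1$. By \eqref{match},
\[
T_\sigma(f_{1,j},\dots,f_{N,j})(x)=2^{\lambda(a_0-\mu)+j\rho n/p}\,G(2^jx),\qquad G=e^{i\epsilon2^\lambda|D|^2/2}(W^N).
\]
If $p<2$, then $\|G\|_2\approx1$ and $\|G\|_\infty\lesssim2^{-\lambda n/2}$, which force $\|G\|_p\gtrsim2^{\lambda(n/p-n/2)}$. For every $p$, the output therefore has norm $\gtrsim2^{-\lambda\mu}$. Hence $\mu\ge0$.

\subsection{Sharpness of $s_0$}
For $0<\varepsilon\le2^{-j\rho}$, put $R_0=2^{-j\rho}\max\{2^j,1/\varepsilon\}$. Let $\vartheta=\theta$ if $\varepsilon\ge2^{-j}$, and $\vartheta(x)=e^{-2ix\cdot e_1}\theta(x)$ if $\varepsilon<2^{-j}$. The symbol
\[
\sigma^{(j)}=2^{jm}R_0^{-s_0}(2^{j\rho}\varepsilon)^{-n/u}\,\vartheta(x/\varepsilon)\,e^{-ix\cdot\Sigma\bxi}\prod_i\varphi_{i,j}(\xi_i)
\]
is a block of level $j$. Indeed, after rescaling, each derivative in $x$ costs a factor $R_0$. The powers of $x$ produced by derivatives in $\bxi$ are absorbed by $\vartheta$, because $2^{j\rho}\varepsilon\le1$. The rescaled spectrum in $x$ lies in $\{|\zeta|\ge R_0\}$, because $\Sigma\bxi\cdot e_1\ge2^{\lambda+1}$ on the rescaled support. By \eqref{match},
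\begin{equation}\label{out}
\begin{gathered}
T_{\sigma^{(j)}}(f_{1,j},\dots,f_{N,j})=W(0)^N\,\Xi\,\varepsilon^{-n/p}\vartheta(\cdot/\varepsilon),\\
\Xi=2^{\lambda(a_0-\mu)}R_0^{-s_0}(2^{j\rho}\varepsilon)^{n/p-n/u}.
\end{gathered}
\end{equation}
As $\|\varepsilon^{-n/p}\vartheta(\cdot/\varepsilon)\|_Y\gtrsim1$, \eqref{est} implies $\Xi\lesssim1$.

The choice $\varepsilon=2^{-j\rho}$ gives $s_0+\mu\ge a_0$. For $p\ge2$, the choice $\varepsilon=2^{-j}$ gives $s_0+\mu\ge n/u$; for $p<2$ we have $b=a_0$ anyway. Letting $\varepsilon\to0$ with $j$ fixed gives $s_0\ge n/u-n/p$. This proves (B).

\subsection{The borderline cases}
We prove (C), so let $s_0+\mu=b$. Let $J$ be a finite set of positive multiples of a fixed large integer, so that the functions $\omega(2^{-j}\cdot)$, $j\in J$, have disjoint supports. Put $f_i=\sum_{j\in J}f_{i,j}$. Then
\begin{equation}\label{norms}
\|f_i\|_{X^{p_i}}\lesssim\begin{cases}(\#J)^{1/\min\{p_i,2\}}&\text{always},\\(\#J)^{1/p_i}&\text{if $\rho>0$ or $i$ is extreme}.\end{cases}
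\end{equation}
The first line follows from (F1). For the second, we may assume $p_i>2$. The annuli $\{\varrho_{i,j}/4\le|x|\le2N\varrho_{i,j}\}$ then have bounded overlap. By \eqref{chirp}, the $L^{p_i}$ norm of $f_{i,j}$ outside its annulus is $O(2^{-\lambda})$, which is summable in $j$. This proves \eqref{norms}.

For $\sigma=\sum_{j\in J}\sigma^{(j)}$, we have $\|\sigma\|\lesssim1$ by Lemma \ref{lem:block}, and $T_\sigma(f_1,\dots,f_N)$ is the sum of the functions \eqref{out}.

\emph{Suppose that $s_0=n/u-n/p$.} Then $p\ge u$ and $\mu=a_0=n/p$. Take $\varepsilon=2^{-K}$ and $J\subset[1,K)$. Then $\Xi=1$ for every $j\in J$, so the functions \eqref{out} all coincide. The output has norm $\gtrsim\#J$. If $\rho>0$, or if at least $N-1$ indices are extreme, then \eqref{norms} gives $\prod_i\|f_i\|_{X^{p_i}}\lesssim(\#J)^{1/2}$. Letting $\#J\to\infty$ contradicts \eqref{est}. This covers $p=u=\infty$, since then $s_0=b=0$.

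\emph{Suppose that $p=u<\infty$ and $\rho>0$.} Take $\varepsilon=2^{-K}$ and $J\subset[K,K/\rho]$. Then $2^{-j}\le\varepsilon\le2^{-j\rho}$, $R_0=2^\lambda$, and again $\Xi=1$ for every $j\in J$. We get $\#J\lesssim(\#J)^{1/p}$. This is impossible, because $\#J$ can be made arbitrarily large by increasing $K$.

\emph{Suppose that $1<p\le u$, $p<\infty$, and the indices $2,\dots,N$ are extreme.} Then $p_1=p$ and $b=a_0$. Let $Z_j=2^{-j\rho}\Z^n\cap B_1$, and replace $f_{1,j}$ and $\sigma^{(j)}$ by
\begin{gather*}
\widetilde f_{1,j}=2^{-j\rho n/p}\sum_{z\in Z_j}f_{1,j}(\cdot-z),\\
\widetilde\sigma^{(j)}=2^{jm-\lambda s_0}\sum_{z\in Z_j}\theta(2^{j\rho}(x-z))\,e^{iz\cdot\xi_1}e^{-ix\cdot\Sigma\bxi}\prod_i\varphi_{i,j}(\xi_i).
\end{gather*}
By \eqref{chirp}, $|f_{1,j}(x)|\lesssim\varrho^{-n/p}(1+|x|/\varrho)^{-n-1}$ with $\varrho=\varrho_{1,j}\le2^{-j\rho}$. Hence $\|\widetilde f_{1,j}\|_p\lesssim1$.

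The symbol $\widetilde\sigma^{(j)}$ is a block with $R_0=2^\lambda$. Indeed, in the rescaled variables, a derivative in $\xi_1$ of the exponentials costs $|x-z|$. A derivative in $\xi_i$, $i\ge2$, costs $|x|\le2^{j\rho}(1+|x-z|)$, and $2^{j\rho}\le R_i$. The spectral condition holds as before. By \eqref{match},
\[
T_{\widetilde\sigma^{(j)}}(\widetilde f_{1,j},f_{2,j},\dots,f_{N,j})(x)=W(0)^{N-1}\sum_{z\in Z_j}\theta(2^{j\rho}(x-z))\sum_{z'\in Z_j}W(2^j(z-z')).
\]
The inner sum is $W(0)+O(2^{-\lambda})$. So for large $j$, the real part of this function is $\gtrsim1$ on $B_1$. Summing over a set $J$ of large levels, we obtain $\#J\lesssim(\#J)^{1/\min\{p,2\}}$ from \eqref{est}, (F1), and \eqref{norms}. This is false for large $\#J$.

Thus (C) is necessary, and Theorem \ref{thm1} is proved.

\subsection{The target $h^p$}
Let $p\le1$, and assume \eqref{est} with $Y=h^p$. Since $\|U\|_p\lesssim\|U\|_{h^p}$ for bounded $U$, conditions (A) and $\mu\ge0$ follow from Theorem \ref{thm1}.

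Let $\varepsilon=2^{-j\rho}$. The local Gaussian maximal function of $\theta(\cdot/\varepsilon)$ is $\gtrsim\varepsilon^n(\varepsilon+|x|)^{-n}$ for $|x|<1$. Therefore
\begin{equation}\label{hp}
\|\varepsilon^{-n/p}\theta(\cdot/\varepsilon)\|_{h^p}\gtrsim\begin{cases}2^{\lambda\delta}&\text{if }p<1,\\1+j\rho&\text{if }p=1.\end{cases}
\end{equation}
In \eqref{out} we now have $\Xi=2^{\lambda(n/2-\mu-s_0)}$. This shows that $s_0+\mu\ge n/2+\delta$, with strict inequality if $p=1$ and $\rho>0$.

Finally, choose $\omega$ positive at $e_1$ and at $-(N-1)e_1$. The $N$-fold convolution of $\omega^2$ is then positive at the origin. The symbol
\[
\sigma=2^{jm}\theta(2^{j\rho}x)\,\phi(2^{-j\rho}\Sigma\bxi)\,e^{-ix\cdot\Sigma\bxi}\prod_i\varphi_{i,j}(\xi_i)
\]
is a block with $R_0=1$. By \eqref{match}, $T_\sigma(f_{1,j},\dots,f_{N,j})$ is a fixed positive multiple of
\[
2^{\lambda(n/2-\mu)}\,\varepsilon^{-n/p}\theta(\cdot/\varepsilon)\int\phi(2^\lambda\Sigma\bxi)\prod_i\omega(\xi_i)^2\,d\bxi .
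\]
The integral is $\approx2^{-\lambda n}$ for large $j$, so \eqref{hp} gives $\mu\ge\delta-n/2$. This proves (D) and completes the proof of Theorem \ref{thm2}.

\begin{remark}
When $u=\infty$, all the test symbols above satisfy \eqref{block} in the $L^\infty$ norm, and Lemma \ref{lem:block} holds for that norm with the same proof. Hence Theorems \ref{thm1} and \ref{thm2} with $u=\infty$ remain true if $\|\cdot\|_{[\infty]}$ is replaced by $\|\cdot\|_{L^\infty}$. In particular, none of the thresholds $a_0,\dots,a_N$ behind Corollary \ref{cor2} can be lowered for H\"older type classes.
\end{remark}

\end{document}
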